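\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\sO{\mathsf{O}}
\def\FF{\mathbb{F}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Typ{Typ}

\title{The uncapped automorphisms of small spherical buildings\\ of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of a spherical building is \textit{uncapped} if the types of the simplices that it maps to opposites are not closed under taking unions. Parkinson and Van Maldeghem listed the possible decorated opposition diagrams of such automorphisms, and realised each diagram of classical type by an example. We find all uncapped automorphisms of the buildings $\sA_n(2)$, $\sB_n(2)$, $\sB_n(2,4)$ and $\sD_n(2)$, in every rank $n\geq 3$, together with their diagrams and conjugacy classes. This yields a criterion for domesticity in the small polar spaces. It also shows that an uncapped automorphism of classical type and rank at least $3$ has order $4$, $6$, $8$, $12$ or $16$, which proves the conjecture on automorphisms of order $3$ for these buildings.
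\end{abstract}

\section*{Introduction}

Let $\theta$ be an automorphism of a thick irreducible spherical building, and consider the simplices that it maps to opposite simplices. One calls $\theta$ \textit{domestic} if no chamber is among them, and \textit{capped} if the type of one of them contains the types of all the others. Parkinson and Van Maldeghem~\cite{large} proved that in rank at least $3$ uncapped automorphisms occur only in the \textit{small} buildings, those having a Fano plane as a residue. The small buildings of classical type are $\sA_n(2)$, $\sB_n(2)$, $\sB_n(2,4)$ and $\sD_n(2)$.

The main theorem of~\cite{small} lists the possible \textit{decorated opposition diagrams} of uncapped automorphisms and, outside $\sE_8(2)$, provides an example for each. It does not say which automorphisms are uncapped, or which ones have a given diagram. For types $\sF_4$ and $\sE_6$ these questions are treated in~\cite{small} by computer. The later work~\cite{class} on classical types passes to large buildings whenever cappedness is needed (see also the survey of open cases in the introduction of~\cite{E8}). In this paper we answer both questions for all four infinite families.

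We need some notation. Vector spaces are over $\FF_2$. The \textit{type} of a quadratic form $f$ is the isometry class of the form that it induces modulo its singular radical. Thus $f$ has type $\sO_2^+$ if $f=X_1X_2$ in suitable coordinates, and type $\sO_4^+$ if $f=X_1X_2+X_3X_4$. In the second case the $4$-dimensional quotient contains exactly two anisotropic planes, and we say that an isometry of $f$ \textit{swaps} if it interchanges them.

A nondegenerate bilinear form $\chi$ has an associated quadratic form $q(x)=\chi(x,x)$ and an \textit{asymmetry} $\sigma$, the isometry defined by $\chi(x,\sigma y)=\chi(y,x)$. We call $\chi$ \textit{exceptional} if
\begin{center}
$q$ has type $\sO_2^+$, \quad or \quad $q$ has type $\sO_4^+$ and $\sigma$ swaps.
\end{center}
Each duality of $\sA_n(2)$ is defined by a nondegenerate bilinear form of dimension $r=n+1$.

The buildings $\sB_n(2)$, $\sB_n(2,4)$ and $\sD_n(2)$ arise, respectively, from a symplectic, elliptic or hyperbolic space $V$ of Witt index $n$. We write $(\cdot,\cdot)$ for its alternating form and, in the last two (\textit{orthogonal}) cases, $F$ for its quadratic form. The automorphisms of the building are the isometries of $V$. The one exception is $\sD_4(2)$, where every automorphism is either a triality, and then capped, or conjugate to an isometry. For an isometry $\theta$ put
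\[
K=\ker(1+\theta),\qquad r=\dim V/K,\qquad q(x)=(x,\theta x).
\]
The \textit{Wall form} of $\theta$ is the nondegenerate form $\chi(x,y)=(x,y+\theta y)$ on $V/K$. Its quadratic form is induced by $q$, and its asymmetry by $\theta^{-1}$.

\begin{thm1}\label{thm:main}
Let $n\geq 3$.
\begin{enumerate}
\item[$(a)$] An automorphism of $\sA_n(2)$ is uncapped if and only if it is the duality defined by an exceptional form.
\item[$(b)$] An automorphism of $\sB_n(2)$ or $\sB_n(2,4)$ is uncapped if and only if its Wall form is exceptional and $r\leq n+1$.
\item[$(c)$] An isometry $\theta$ is uncapped on $\sD_n(2)$, $n\geq4$, if and only if one of the following holds:
\begin{enumerate}
\item[$(i)$] its Wall form is exceptional and $r\leq n$;
\item[$(ii)$] $r=n+2$, the form $q$ has type $\sO_4^+$, and $\theta$ does not swap;
\item[$(iii)$] $r\equiv n\pmod 2$, the form $q+F$ has type $\sO_4^+$, and $\theta$ swaps.
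\end{enumerate}
\end{enumerate}
In $(b)$ with $r\leq n$, and in $(c)(i)$ with $r<n$, the decorated opposition diagram encircles the types of the singular subspaces of vector dimensions $1,\ldots,r$, and all but the last of these are shaded. In every other case all nodes are encircled and shaded, that is, the automorphism is strongly exceptional domestic.
\end{thm1}

The conjugacy classes can be listed explicitly. Conjugacy is taken in the automorphism group of $\sA_n(2)$, or in the isometry group of $V$. A bar denotes the map induced modulo the singular radical of the relevant quadratic form.

\begin{thm1}\label{thm:classes}
Up to equivalence, there is exactly one exceptional form for each row of Table~\ref{table:1} and each dimension $r$ allowed in that row, and there are no others. In cases $(a)$, $(b)$ and $(c)(i)$ of Theorem~\ref{thm:main} the conjugacy classes correspond bijectively to the exceptional forms with $r=n+1$, $r\leq n+1$ and $r\leq n$, respectively. The classes in cases $(c)(ii)$ and $(c)(iii)$ are those of Table~\ref{table:2}. Hence the number of classes of uncapped automorphisms is
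\begin{itemize}
\item for $\sA_n(2)$: $3$ if $n\geq5$ is odd, and $2$ otherwise;
\item for each of $\sB_n(2)$ and $\sB_n(2,4)$: $\lfloor(5n-9)/2\rfloor$;
\item for $\sD_n(2)$: $7$ if $n=4$, $(5n-9)/2$ if $n$ is odd, and $(5n-2)/2$ if $n\geq6$ is even.
\end{itemize}
\end{thm1}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c|c|}
\hline
type of $q$&order of $\bar\sigma$&dimension&order of the duality&order of the isometry\\
\hline\hline
$\sO_2^+$&2&$r\geq3$ odd&8&4\\
$\sO_2^+$&1&$r\geq4$ even&4&4\\
$\sO_4^+$&6&$r\geq4$ even&12&6\\
$\sO_4^+$&4&$r\geq5$ odd&16&8\\
$\sO_4^+$&2&$r\geq6$ even&8&4\\
\hline
\end{tabular}
\caption{The exceptional forms}\label{table:1}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c||c|c|c|}
\hline
&\multicolumn{6}{c||}{case $(ii)$}&\multicolumn{3}{c|}{case $(iii)$}\\
\hline\hline
$\bar\theta$&$3,3$&$3,2$&$3,1$&$2,2$&$2,1$&$1,1$&2&4&6\\
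$n$&even&odd&even&even&odd&even, $\geq6$&even&odd&even\\
order of $\theta$&6&12&12&4&4&4&6&12&12\\
\hline
\end{tabular}
\caption{The remaining classes in $\sD_n(2)$, $n\geq4$. The row $\bar\theta$ gives the orders on the two anisotropic planes in case $(ii)$, and the order of $\bar\theta$ in case $(iii)$. The first and seventh classes coincide when $n=4$; there is no other coincidence.}\label{table:2}
\end{table}

The infinite families of~\cite[Section~3]{small} have their absolute points on two hyperplanes, which is the situation of the first two rows of Table~\ref{table:1}. The only other classical example given there is a collineation of order $6$ in rank $3$ \cite[Remark~4.9]{small}; it belongs to the third row.

We record two consequences.

\begin{cor1}\label{cor:domestic}
An isometry $\theta$ is domestic on $\sB_n(2)$ or $\sB_n(2,4)$ $(n\geq3)$, or on $\sD_n(2)$ $(n\geq4)$, if and only if one of the following holds:
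\begin{enumerate}
\item[$(a)$] $r<n$ in type $\sB_n$, or $r<n-1$ in type $\sD_n$;
\item[$(b)$] $q=0$, or $V$ is orthogonal and $\theta^2+\theta+1=0$;
\item[$(c)$] $\theta$ is listed in Theorem~\ref{thm:main}.
\end{enumerate}
\end{cor1}

\begin{cor1}\label{cor:order}
An uncapped automorphism of a thick irreducible spherical building of classical type and rank at least $3$ has order $4$, $6$, $8$, $12$ or $16$. In particular, all automorphisms of odd order are capped.
\end{cor1}

Corollary~\ref{cor:order} proves, for these buildings, the conjecture that automorphisms of order $3$ are capped \cite[Conjecture~2.23]{small}. Buildings of exceptional type, including $\sE_8(2)$, and general buildings of rank $2$ are not considered here.

Our proofs use no computer calculations. They combine the residue method of~\cite{large,small} with Wall's description of isometries by bilinear forms~\cite{Wall59,Wall63} (see~\cite{MP} for a recent account). Part $(a)$ of Theorem~\ref{thm:main} amounts to deciding which invertible matrices over $\FF_2$ are congruent to triangular ones. This problem was studied by Botha~\cite{Botha}, and it underlies Callan's work on products of symplectic transvections~\cite{Callan}. We therefore claim no novelty for Proposition~\ref{prop:A} as a statement about matrices, although we give a short proof. The main work concerns the polar spaces, where the Wall form does not tell the whole story, as cases $(ii)$ and $(iii)$ show.

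The paper is organised as follows. Section~\ref{sec:1} collects the background and describes the residues of an isometry. Section~\ref{sec:2} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:domestic}, and Section~\ref{sec:3} proves Theorem~\ref{thm:classes} and Corollary~\ref{cor:order}.

\section{Definitions and background}\label{sec:1}

A simplex is \textit{non-domestic} if $\theta$ maps it to an opposite, and $\Typ(\theta)$ is the union of the types of these simplices. The decorated opposition diagram of an uncapped $\theta$ encircles each orbit $I\subseteq\Typ(\theta)$ of the permutation of types obtained by composing $\theta$ with opposition. It shades $I$ if there is a non-domestic simplex of type $\Typ(\theta)\setminus I$. We use the following results of Parkinson and Van Maldeghem.

\begin{thm}[{\cite[Theorem~1(a), Proposition~2.1, Lemma~2.4, Theorem~2.5]{small}}]\label{thm:PVM}\leavevmode
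\begin{enumerate}
\item[$(a)$] Collineations and symplectic polarities of $\sA_n(2)$, and trialities of $\sD_4(2)$, are capped. A domestic duality of $\sA_n(2)$, $n\geq2$, is either a symplectic polarity or has non-domestic panels of every cotype.
\item[$(b)$] An uncapped automorphism of $\sB_n(2)$, $\sB_n(2,4)$ $(n\geq3)$ or $\sD_n(2)$ $(n\geq4)$ has a non-domestic point. If it also has a non-domestic maximal singular subspace, then it has non-domestic panels of cotypes $1,\ldots,n-1$ in type $\sB_n$, and of every cotype in type $\sD_n$.
\end{enumerate}
\end{thm}

\subsection{Quadratic forms}

Let $f$ be a quadratic form on $X$ with polar form $b$. The rank $2s$ of $b$ is the \textit{polar rank} of $f$, and $\rad f=\{x\in\rad b\mid f(x)=0\}$. Either $\rad f=\rad b$ and $f$ has \textit{even type} $\sO_{2s}^{\pm}$, or $f$ has \textit{odd type} $\sO_{2s+1}$. The zero form has type $\sO_0^+$. If $f(p)=1$, the reflection $t_p(x)=x+b(x,p)p$ is an isometry.

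In type $\sO_4^+$ we have $X/\rad f=\Pi_1\perp\Pi_2$, with $\Pi_1,\Pi_2$ the anisotropic planes. Their nonzero vectors are the only ones on which $f=1$. The isometry group of this quotient is $\mathrm{Sym}(3)\wr2$, and reflections do not swap.

Let $\beta(f)$ be the average of $(-1)^{f(x)}$ over $X$. It equals $\pm2^{-s}$ in type $\sO_{2s}^\pm$ and $0$ in odd type. In particular $\beta(f)\geq-\frac12$, and $\beta(f)\geq 0$ if $s=0$. The proportion of vectors satisfying $f_i(x)=c_i$ for $1\leq i\leq k$ is
\begin{equation}\label{eq:count}
2^{-k}\sum_{I\subseteq\{1,\ldots,k\}}(-1)^{\sum_{i\in I}c_i}\,\beta\Bigl(\sum_{i\in I}f_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:quad}
Let $f\neq0$ be a quadratic form on $X$.
\begin{enumerate}
\item[$(a)$] The vectors with $f=1$ span $X$, except in type $\sO_2^+$, where they span a hyperplane.
\item[$(b)$] If $f$ has polar rank at least $6$, it takes the value $1$ on each affine subspace of codimension $2$.
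\item[$(c)$] If $f$ and $g$ have the same even type, other than $\sO_2^+$ and $\sO_4^+$, then $f(x)=g(x)=1$ for some $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $f$ vanishes on the affine hyperplane $\lambda=1$, and take $v$ in it. Then $f$ agrees with $\lambda'=b(v,\cdot)$ on $\ker\lambda$. So $f=\lambda'(\lambda+\lambda')$ has type $\sO_2^+$, and the claim for this type is clear.

(b) If $f$ vanishes on an affine subspace, then $b$ vanishes on its direction space, which therefore has codimension at least $3$.

(c) We have $\beta(f)=\beta(g)\leq\frac18$, so $1-\beta(f)-\beta(g)+\beta(f+g)>0$. Apply~(\ref{eq:count}).
\end{proof}

In a symplectic space we regard every vector as singular, and a \textit{singular subspace} is a totally isotropic one. In a quadratic space it is a subspace on which the form vanishes.

\begin{lemma}\label{lem:compl}
Let $X$ be a symplectic space, or a quadratic space with zero singular radical, of Witt index $n$. Every subspace $L$ of codimension $k\leq n$ has a singular complement.
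\end{lemma}

\begin{proof}
For $k=1$ this holds because the singular vectors span $X$. Let $k\geq2$. Both $L$ and $L^\perp$ have codimension at least $2$, and in the elliptic case $L^\perp$ has codimension at least $4$. The proportion of singular vectors is at least $\frac7{16}$ in the elliptic case, and at least $\frac12$ otherwise. So there is a singular $p\notin L\cup L^\perp$. The image of $L\cap p^\perp$ in $p^\perp/\<p\>$ has codimension $k-1$. By induction it has a singular complement, whose preimage is as required.
\end{proof}

\subsection{Isometries and their residues}

Let $\theta$ be an isometry of a symplectic or orthogonal space $V$ of dimension $2m$ and Witt index $n$. Here $m$ may be arbitrarily small. In addition to $K$, $r$, $q$ and $\chi$, we use
\[
R=(1+\theta)V=K^\perp,\qquad e=r-m=m-\dim K,\qquad\tau=\theta+\theta^{-1},
\]
and, in the orthogonal case, $q'=q+F$ and $N=\rad q'$. Let $A$ be the set of singular vectors $p$ with $q(p)=1$. These are the non-domestic points.

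A singular subspace $U$ is \textit{regular} if $(x,\theta y)$ is nondegenerate on $U$, that is, if $U$ is opposite $\theta U$. On $U$ this form agrees with $\chi$. Hence $U$ is regular exactly when it maps isomorphically onto a nondegenerate subspace of $(V/K,\chi)$. Let $\mu$ be the largest dimension of a regular subspace. Let $d=d(\theta)$ be the largest length of a chain $U_1\subset\cdots\subset U_d$ of regular subspaces with $\dim U_i=i$. Then $d\leq\mu\leq\min(r,n)$.

In $\sD_n(2)$ a simplex of type $\{n-1,n\}$ is identified with a singular subspace of dimension $n-1$. So in all three cases a chamber is a flag with dimensions $1,\ldots,\nu$, where $\nu=m$ if $V$ is symplectic and $\nu=m-1$ if $V$ is orthogonal. Thus
\begin{center}
$\theta$ is domestic if and only if $d<\nu$.
\end{center}

\begin{lemma}\label{lem:basic}
The polar form of $q$ is $(x,\tau y)$. Its rank is at least $2e$, with equality if and only if $K\subseteq R$. If $V$ is orthogonal, then moreover:
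\begin{enumerate}
\item[$(a)$] $q=F\circ(1+\theta)$. If $K\subseteq R$, then $q$ has even type if and only if $K$ is singular.
\item[$(b)$] $q'$ has polar form $(x,(1+\tau)y)$ and even type, and $N=\ker(\theta^2+\theta+1)$. Also $N\cap K=0$ and $N\perp K$.
\item[$(c)$] If $m\geq2$, then $A=\emptyset$ if and only if $q=0$ or $q'=0$. In that case $r$ is even.
\item[$(d)$] If $k\in K$ is singular and $q(x)=(x,k)=1$, then $x$ or $x+k$ lies in $A\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\tau$ is that of $(1+\theta)^2$, and $1+\theta$ maps it onto $K\cap R$ with kernel $K$. This gives the rank statement and, since $F(x+\theta x)=(x,\theta x)$, also (a). For (b), if $(1+\tau)x=0$ then $q(x)=F(\theta^{-1}x)=F(x)$, so $q'(x)=0$. The self-adjoint map $1+\tau$ is zero on $N$ and the identity on $K$, which gives the last claims.

For (c), the proportion of $A$ in $V$ is $\frac14(1+\beta(F)-\beta(q)-\beta(q'))$. If $q$ and $q'$ are both nonzero, then $\beta(q)+\beta(q')$ is either $1$ or at most $\frac34$. So the proportion can vanish only if $V$ is elliptic and $m=2$. There the five singular points are pairwise non-perpendicular and span $V$, so $A=\emptyset$ forces $\theta=1$ and $q=0$. The converse is clear. If $q=0$ then $\chi$ is alternating, and if $q'=0$ then $K=0$; in both cases $r$ is even.

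For (d), note that $q(x+k)=q(x)$ and $F(x+k)=F(x)+1$.
\end{proof}

For $p\in A$ put $V_p=\<p,\theta p\>^\perp$. This is a space of the same kind as $V$, of dimension $2m-2$. Define
\[
\theta_p(x)=\theta x+(\theta x,p)\,\theta p\qquad(x\in V_p).
\]
This is the map induced on the residue of $p$ in the sense of~\cite{large,small}. We write $K_p$ and $e_p$ for its invariants.

\begin{lemma}\label{lem:res}
Let $p\in A$.
\begin{enumerate}
\item[$(a)$] The map $\theta_p$ is an isometry of $V_p$, and $(x,\theta_py)=(x,\theta y)$ on $V_p$. The regular subspaces through $p$ are the spaces $\<p\>\oplus U$ with $U$ regular for $\theta_p$. In particular $d(\theta)=1+\max_{p\in A}d(\theta_p)$.
\item[$(b)$] Let $f$ be $q$ or $q'$. The corresponding form of $\theta_p$ is $f|_{V_p}$. If $V_p+\rad f=V$, it has the same type as $f$, and if this type is $\sO_4^+$ then $\theta_p$ swaps if and only if $\theta$ does. For $f=q'$ the hypothesis holds whenever $p\notin N^\perp$.
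\item[$(c)$] If $p\notin R$, then $e_p=e$. Suppose that $p=y+\theta y$. If $q(y)=1$, then $e_p=e-1$. If $q(y)=0$, then $K_p=K\oplus\<\theta y\>$ and $e_p=e-2$. If $V$ is orthogonal then $q(y)=F(p)=0$, so $e_p\equiv e\pmod2$ for all $p\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertions are direct checks, using $\theta_px=\theta(x+(\theta x,p)p)$. A singular subspace through $p$ has the form $\<p\>\oplus U$ with $U\subseteq V_p$. Its Gram matrix for $(x,\theta y)$ is block triangular, since $(U,\theta p)=0$.

(b) For $x\in V_p$ the polar form of $f$ takes the value $(\theta x,p)$ at the pair $x,p$. So $\theta_p$ is the restriction of $\theta t_p$, and reflections do not swap. Finally, $\theta^2+\theta+1$ annihilates $V/N^\perp$. Hence if $p\notin N^\perp$ then $\<p,\theta p\>\cap N^\perp=0$, that is, $V_p+N=V$.

(c) We have $K_p=\{x\in V_p\mid x+\theta x\in\<\theta p\>\}$. If $p\notin R$, this is the hyperplane $K\cap p^\perp$ of $K$. If $p=y+\theta y$, then $K\subseteq V_p$, and the solutions of $x+\theta x=\theta p$ form the coset $\theta y+K$. This coset lies in $V_p$ exactly when $q(y)=0$, because $(\theta y,p)=(\theta y,\theta p)=q(y)$.
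\end{proof}

\section{Theorem~\ref{thm:main} and domesticity}\label{sec:2}

\subsection{The buildings $\sA_n(2)$}

Let $\chi$ be a nondegenerate bilinear form on $W$, with quadratic form $q$ and asymmetry $\sigma$. The polar form of $q$ is $b(x,y)=\chi(x,y+\sigma y)$, so $\rad b$ is the fixed space of $\sigma$. The duality $U\mapsto\{x\mid\chi(x,U)=0\}$ maps $U$ to an opposite exactly when $\chi$ is nondegenerate on $U$. It is therefore non-domestic exactly when $\chi$ is \textit{triangular}, meaning that there is a basis $p_1,\ldots,p_r$ with $q(p_i)=1$ for all $i$ and $\chi(p_j,p_i)=0$ for $j>i$.

The nondegenerate hyperplanes are the spaces $W_p=\{x\mid\chi(x,p)=0\}$ with $q(p)=1$. For $W\neq0$, the form $\chi$ is triangular if and only if its restriction to some $W_p$ is.

\begin{prop}\label{prop:A}
If $W\neq0$, then $\chi$ is triangular if and only if it is neither alternating nor exceptional.
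\end{prop}

\begin{proof}
Suppose that $\chi$ is triangular. By Lemma~\ref{lem:quad}(a), $q$ is nonzero and not of type $\sO_2^+$. If it has type $\sO_4^+$, then each $p_i$ lies over $\Pi_1$ or $\Pi_2$. If $p_i$ and $p_j$ lie over different planes, then $\chi(p_i,p_j)=\chi(p_j,p_i)$, and by triangularity both vanish. So $W$ is a two-sided orthogonal sum of subspaces lying over $\Pi_1$ and $\Pi_2$. The asymmetry preserves these summands, and so does not swap.

Conversely, suppose that $\chi$ is neither alternating nor exceptional. We may assume $\dim W>1$. By induction it suffices to find some $W_p$ that is neither alternating nor exceptional.

\smallskip\noindent\textit{Case 1: $\rad q\neq0$.} By Lemma~\ref{lem:quad}(a) there is $p$ with $q(p)=1$ and $\chi(\rad q,p)\neq0$. Then $W_p+\rad q=W$, so the type of $q$ is unchanged on $W_p$. For $y\in W_p$ we have $b(\sigma y,p)=\chi(\sigma y,p)$, so $t_p\sigma y\in W_p$. It follows that the asymmetry of $W_p$ is the restriction of $t_p\sigma$. In type $\sO_4^+$ this does not swap.

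\smallskip\noindent\textit{Case 2: $\rad q=0$ and $\dim W$ is odd.} Let $h$ span $\rad b$, so that $q(h)=1$. The form $b$ is nondegenerate on the hyperplane $\chi(h,\cdot)=0$, so this hyperplane contains some $p$ with $q(p)=1$. Then $h\in W_p$, and $q$ has odd type on $W_p$.

\smallskip\noindent\textit{Case 3: $\rad q=0$ and $\dim W$ is even.} Now $1+\sigma$ is invertible, and there is $y$ with $q(y)=q(y+\sigma y)=1$. Indeed, in type $\sO_4^+$ any nonzero $y\in\Pi_1$ will do, and otherwise Lemma~\ref{lem:quad}(c) applies. For $p=y+\sigma y$ we have $W_p=\{x\mid b(x,y)=0\}$. This contains $y$, so $q$ has odd type on it.
\end{proof}

Theorem~\ref{thm:main}(a) now follows from Theorem~\ref{thm:PVM}(a). So does the following fact, since a non-alternating form of dimension at most $2$ is triangular.
\begin{equation}\label{eq:E}
\begin{minipage}{0.86\textwidth}
An exceptional form has dimension $r\geq3$. It has flags of nondegenerate subspaces with dimension set $\{1,\ldots,r-1\}\setminus\{i\}$ for each $1\leq i<r$, but none with dimension set $\{1,\ldots,r-1\}$.
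\end{minipage}
\end{equation}

\subsection{Isometries with a large fixed space}

We return to an isometry $\theta$ of $V$, with Wall form $\chi$ on $W=V/K$.

\begin{prop}\label{prop:small}
If $r\leq n$, then the flags of regular subspaces of $V$ have the same dimension sets as the flags of nondegenerate subspaces of $W$. In particular $\mu=r$.

If $r\leq n$, or if $r=n+1\geq 3$ and $V$ is not hyperbolic, then:
\begin{enumerate}
\item[$(a)$] if $\chi$ is triangular, then $d=\mu=\min(r,n)$;
\item[$(b)$] if $\chi$ is exceptional, then $d=r-2$ and $\mu=\min(r,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $r\leq n$, then $K$ has a singular complement by Lemma~\ref{lem:compl}, and every flag of $W$ lifts to this complement. All assertions for $r\leq n$ follow, using~(\ref{eq:E}).

Now let $r=n+1$. Take $y$ with $q(y)=1$ and put $z=y+\theta y$, so that $W_y=z^\perp/K$. We claim that $W_y$ is the image of a regular subspace, provided that $z\notin K$ in the symplectic case. If $V$ is elliptic, then $F(z)=1$. So $z^\perp$ is a quadratic space of dimension $2n+1$ with zero singular radical, in which $K$ has codimension $n$, and Lemma~\ref{lem:compl} applies. If $V$ is symplectic, the image of $K$ in $z^\perp/\<z\>$ has codimension $n-1$, and we take the preimage of a singular complement. This proves the claim. Note that $z\notin K$ means that the image of $y$ lies outside $\rad b$.

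(a) In the symplectic case $e=1$, so $b\neq0$. A member of a triangular basis lying in $\rad b$ is orthogonal on both sides to all the other members, and can be moved to the end. So we may assume $p_1\notin\rad b$. In both cases the triangular hyperplane $W_{p_1}$ then lifts, and $d=n$.

(b) Here $\rad b=\rad q$, so every nondegenerate hyperplane lifts and $\mu=n$. By~(\ref{eq:E}) we have $d\leq n-1$, and there is a chain of length $n-2$ inside such a hyperplane. If $V$ is elliptic, then $e=0$. Passing to residues along this chain gives an isometry of a $6$-dimensional space with $e$ even, and hence with $r$ odd. By Lemma~\ref{lem:basic}(c) it has a non-domestic point, so $d=n-1$.

If $V$ is symplectic, it suffices to show that $e=1$ always implies $d\geq m-1$. We have $q\neq0$, which settles $m=2$. If $m\geq3$, then $R$ has codimension at least $2$, so there is $p\in A\setminus R$ by Lemma~\ref{lem:quad}(a). Then $e_p=1$, and induction applies.
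\end{proof}

The remaining cases are $e\geq2$ for symplectic $V$, and $e\geq1$ for orthogonal $V$.

\subsection{The buildings $\sB_n(2)$}

\begin{prop}\label{prop:sp}
If $V$ is symplectic and $e\geq2$, then $d=m$.
\end{prop}

\begin{proof}
We use induction on $m$, with Lemma~\ref{lem:res}. The polar rank of $q$ is at least $4$, so $A$ spans $V$. If $K\neq0$, choose $p\in A\setminus R$; then $e_p=e$.

Suppose that $K=0$, so $e=m$. If $m\geq4$, every $p\in A$ has $e_p\geq2$. If $m=3$, then $q$ and $q\circ(1+\theta)$ have the same type $\sO_6^\pm$. By Lemma~\ref{lem:quad}(c) there is $y$ with $q(y)=q(y+\theta y)=1$, and $p=y+\theta y$ has $e_p=2$. If $m=2$, any $p\in A$ has $e_p\geq0$. Then $\theta_p$ is a nontrivial isometry of a plane, so $d(\theta_p)=1$.
\end{proof}

\subsection{The buildings $\sB_n(2,4)$ and $\sD_n(2)$}

In this subsection $V$ is orthogonal. We consider conditions $(ii)$ and $(iii)$ of Theorem~\ref{thm:main} for all $m\geq2$, in the following form:
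\begin{enumerate}
\item[(II)] $V$ is hyperbolic, $e=2$, the form $q$ has type $\sO_4^+$, and $\theta$ does not swap;
\item[(III)] $V$ is hyperbolic, $e$ is even, the form $q'$ has type $\sO_4^+$, and $\theta$ swaps.
\end{enumerate}
Recall that if $\theta^2+\theta+1=0$, then $V$ is a hermitian space of dimension $m$ over $\FF_4=\FF_2[\theta]$ with norm $F$. It has an orthonormal basis, and it is hyperbolic exactly when $m$ is even.

\begin{lemma}\label{lem:nonsing}
Suppose that $k\in K$ is nonsingular. If $e\geq2$, or if $e=1$ and $k\notin R$, then $d\geq m-1$.
\end{lemma}

\begin{proof}
Let $\theta'$ be the map induced on the symplectic space $k^\perp/\<k\>$. Singular subspaces of $k^\perp$ correspond bijectively to singular subspaces of this quotient, and the correspondence preserves regularity. So $d\geq d(\theta')$.

If $x+\theta x=k$, then $(x,k)=q(x)=F(k)=1$. Hence the fixed space of $\theta'$ is $(K\cap k^\perp)/\<k\>$. Thus $\theta'$ has invariant $e$ if $k\in R$, and $e+1$ otherwise. Now apply Proposition~\ref{prop:sp}.
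\end{proof}

\begin{prop}\label{prop:orth}
We have $d\geq m-1$ in each of the following cases:
\begin{enumerate}
\item[$(1)$] $e=1$;
\item[$(2)$] $e=2$ and \emph{(II)} fails;
\item[$(3)$] $e\geq3$, $q'\neq0$ and \emph{(III)} fails.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. It suffices to find $p\in A$ with $d(\theta_p)\geq m-2$.

\smallskip\noindent\textit{Case 1: $e=1$.} The case $m=1$ is trivial. If $m=2$ then $r=3$, so $A\neq\emptyset$. Let $m\geq3$. By Lemma~\ref{lem:nonsing} we may assume that every nonsingular vector of $K$ lies in $R$. Then $K\subseteq R$, since otherwise $K$ contains a nondegenerate plane, and such a plane has a nonsingular vector, which lies outside $K^\perp$. So $F$ is linear on $K$, and $\dim K\geq2$.

If $K$ is singular, Lemma~\ref{lem:quad}(a) gives $x\notin R$ with $q(x)=1$, and we choose $k\in K$ with $(x,k)=1$. Otherwise $q$ has odd type. We then choose a singular $k\neq0$ in $K$ first, and Lemma~\ref{lem:quad}(a) gives $x$ with $q(x)=(x,k)=1$. Either way Lemma~\ref{lem:basic}(d) gives $p\in A\setminus R$, and $e_p=1$.

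\smallskip
From now on $e\geq2$, and by Lemma~\ref{lem:nonsing} we may assume that $K$ is singular. Then $K\subseteq R$, and $q$ has type $\sO_{2e}^\pm$.

\smallskip\noindent\textit{Case 2: $e=2$.} If $m=2$ and $A=\emptyset$, then $q'=0$. So $V$ is hyperbolic, $q=F$, and $\theta$ has order $3$; hence (II) holds, contrary to assumption. If $m\geq3$ then $K\neq0$, and Lemmas~\ref{lem:quad}(a) and~\ref{lem:basic}(d) give $p\in A\setminus R$. As $e_p=2$, the form $q|_{V_p}$ has polar rank at least $4$. This forces $V_p+\rad q=V$. By Lemma~\ref{lem:res}(b), $\theta_p$ satisfies (II) if and only if $\theta$ does, and induction applies.

\smallskip\noindent\textit{Case 3: $e\geq3$ and $K\neq0$.} Here $m\geq4$. Fix a nonzero $k\in K$. Suppose first that there is a nonzero $w\in N$. By Lemma~\ref{lem:quad}(b) there is $x$ with $q(x)=(x,k)=(x,w)=1$. Since $(k,w)=0$, Lemma~\ref{lem:basic}(d) gives $p\in A$ outside both $R$ and $N^\perp$. By Lemma~\ref{lem:res}, $\theta_p$ again satisfies (3).

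If $N=0$, take any $p\in A\setminus R$. Then $e_p=e$, and $q'|_{V_p}$ has polar rank at least $2m-4\geq4$. This rank can equal $4$ only if $m=4$, and then $e=3$ is odd. So again $\theta_p$ satisfies (3).

\smallskip\noindent\textit{Case 4: $e\geq3$ and $K=0$.} We have $A\neq\emptyset$. Each $p\in A$ has $e_p=m-2\geq1$ and $K_p\neq0$, whence $q'|_{V_p}\neq0$. If $V$ is elliptic or $m$ is odd, then $\theta_p$ satisfies neither (II) nor (III), and we are done. So let $V$ be hyperbolic and $m\geq4$.

Put $f_j=F\circ(1+\theta)^j$, a form with polar form $(x,\tau^jy)$. We look for $y$ with
\[
f_0(y)=1,\qquad f_1(y)=0,\qquad f_2(y)=1.
\]
Given such a vector, $p=y+\theta y$ lies in $A$, and $K_p$ contains the nonsingular vector $\theta y$. Since $e_p\geq2$, Lemma~\ref{lem:nonsing} then gives $d(\theta_p)\geq m-2$.

As $1+\theta$ is invertible, each $f_j$ is equivalent to $F$, and $f_1+f_2$ is equivalent to $f_0+f_1=q'$. By~(\ref{eq:count}) the proportion of suitable $y$ is $S/8$, where
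\[
S=1-2^{-m}-2\beta(q')+\beta(f_0+f_2)+\beta(f_0+f_1+f_2).
\]
The kernels of $1+\tau^2$ and $1+\tau+\tau^2$ meet trivially, so the polar ranks of the last two forms add up to at least $2m\geq8$. The last two terms of $S$ therefore add up to at least $-\frac12-\frac18$. If $\beta(q')\leq\frac18$, this gives $S\geq\frac1{16}$.

Otherwise $q'$ has type $\sO_2^+$ or $\sO_4^+$. Now $\theta$ fixes no nonzero vector of $V/N$. This excludes type $\sO_2^+$, where there is a unique nonsingular vector. In type $\sO_4^+$ the map $\theta$ does not swap, so it has order $3$ on both $\Pi_1$ and $\Pi_2$. Hence $1+\tau^2=(1+\tau)^2=0$, and $1+\tau+\tau^2=\tau$ is invertible. Therefore $S\geq1-2^{-m}-\frac12+0-2^{-m}>0$.
\end{proof}

\begin{prop}\label{prop:exc}
If \emph{(II)} or \emph{(III)} holds, then $d\leq m-2$ and $\mu=m$. If moreover $m\geq3$, then $d\geq1$.
\end{prop}

\begin{proof}
We first note that $\mu=m$ when $V$ is hyperbolic and $q'=0$. Indeed, in orthonormal coordinates over $\FF_4$, the vectors $(a_1,\bar a_1,\ldots,a_{m/2},\bar a_{m/2})$ form a singular subspace $U$ with $U\cap\theta U=0$.

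\smallskip\noindent\textit{Condition} (II). Suppose that $d\geq m-1$. Passing to residues along a chain gives an isometry of a hyperbolic plane with $e$ even. This isometry is nontrivial, so it interchanges the two singular points, and $d=m$. Thus $V=U\oplus\theta U$, where $U$ is singular and has a triangular basis for the form $(x,\theta y)$.

Let $U_i$ be spanned by the basis vectors lying over $\Pi_i$, and put $V_i=U_i\oplus\theta U_i$. As in Proposition~\ref{prop:A}, triangularity gives $(U_1,\theta U_2)=(U_2,\theta U_1)=0$. Hence $V=V_1\perp V_2$. Since $\theta$ does not swap, $V_i$ lies over $\Pi_i$. So $(\tau V_1,V_2)=0$, which gives $\tau V_i\subseteq V_i$. As $\theta^2=\tau\theta+1$, each $V_i$ is invariant under $\theta$.

Let $e_i$ be the invariant of $\theta|_{V_i}$. The polar rank of $q|_{V_i}$ is $2$, so $e_i\leq1$. On the other hand $U_i$ carries a chain of length $\frac12\dim V_i$, whose last residue is the zero space. So $e_i$ is even by Lemma~\ref{lem:res}(c). Thus $e=e_1+e_2\leq0$, a contradiction. Hence $d\leq m-2$.

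By Lemma~\ref{lem:basic}, $K$ is singular. If $m\geq3$, then as in Case~2 above there is $p\in A$ such that $\theta_p$ satisfies (II). So $d\geq1$, and the claim $\mu=m$ reduces to $m=2$. In that case $K=0$, so $\theta$ has order $3$ on both planes. Then $q'=0$, and the initial note applies.

\smallskip\noindent\textit{Condition} (III). Let $p\in A$. If $p\notin N^\perp$, then $\theta_p$ satisfies (III) by Lemma~\ref{lem:res}. Otherwise $p=(1+\tau)y$ for some $y$. Since $(y,\tau y)=0$ and $F(\tau y)=q(y+\theta y)$, we have the identity
\begin{equation}\label{eq:F}
F((1+\tau)y)=F(y)+q(y+\theta y)=q'(y)+q'(y+\theta y).
\end{equation}
If $q'(y)=1$, then $y$ and $\theta y$ lie over different planes. So $q'(y+\theta y)=0$ and $F(p)=1$, which is false. Hence $q'$ vanishes on $y$, $\theta y$ and $y+\theta y$. As $p$ and $\theta p$ are independent, $y$ and $\theta y$ span a singular plane $L$ of $V/N$. The image of $V_p$ is perpendicular to $L$ for the polar form of $q'$, and so lies in $L$. Therefore $q'|_{V_p}=0$. In particular $m-1$ is even, $d(\theta_p)=0$, and $\theta_p$ has a regular subspace of dimension $m-1$.

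If $m=2$, then $N=0$ and neither alternative can occur. So $A=\emptyset$, $d=0$ and $q=0$. Since $\theta\neq1$ we have $r=2$, and $\mu=2$ by Proposition~\ref{prop:small}. If $m\geq3$, then $N\neq0$. Hence $q\neq0$ and $A\neq\emptyset$, and the two alternatives give all the claims by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:domestic}}

Let $n\geq3$, with $n\geq4$ if $V$ is hyperbolic.

\begin{lemma}\label{lem:crit}
The isometry $\theta$ is uncapped if and only if $1\leq d<\min(\mu,\nu)$.
\end{lemma}

\begin{proof}
If $d=0$, then $\theta$ is capped by Theorem~\ref{thm:PVM}(b). If $d\geq\min(\mu,\nu)$, then a longest chain yields a non-domestic simplex of type $\Typ(\theta)$.

Suppose that $1\leq d<\min(\mu,\nu)$ and that $\theta$ is capped. Then some regular subspace $U$ of dimension $\mu$ contains a non-domestic point. The form $\chi|_U$ is neither alternating nor triangular, so it is exceptional. By~(\ref{eq:E}) there are regular subspaces of every dimension up to $\mu$. Cappedness now gives $d\geq\min(\mu,\nu)$, a contradiction.
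\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) has been proved. Suppose that $r\leq n$, or that $r=n+1$ and $V$ is not hyperbolic. If $\chi$ is alternating then $d=0$. So by Propositions~\ref{prop:A} and~\ref{prop:small} and Lemma~\ref{lem:crit}, $\theta$ is uncapped exactly when $\chi$ is exceptional.

For all larger $r$, Propositions~\ref{prop:sp} and~\ref{prop:orth} show that $d\geq\nu$ unless $q'=0$, (II) holds or (III) holds. If $q'=0$, then $d=0$. If (II) or (III) holds, then $\theta$ is uncapped by Proposition~\ref{prop:exc}. This proves (b) and (c).

When $r\leq\nu$, the diagram is given by the first assertion of Proposition~\ref{prop:small} and~(\ref{eq:E}). In the other cases $\mu=n$, and in type $\sB_n$ also $d=n-1$. Theorem~\ref{thm:PVM}(b) then shows that there are non-domestic panels of every cotype.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domestic}]
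In case (a) we have $d\leq r<\nu$, in case (b) we have $d=0$, and uncapped automorphisms are domestic. If none of (a), (b), (c) holds, then $d\geq\nu$ by Propositions~\ref{prop:A}, \ref{prop:small}(a), \ref{prop:sp} and~\ref{prop:orth}.
\end{proof}

\begin{remark}
Theorems~3.10 and~3.11 of~\cite{small} include the assertion that an isometry of an orthogonal space is domestic if its absolute points are the singular points on two hyperplanes. This needs a further hypothesis. Let $V=N\perp H$, where $\theta^2+\theta+1=0$ on $N$ and $\theta$ is trivial on the hyperbolic plane $H$. Then $q'$ has type $\sO_2^+$, so the absolute points are as described. However, let $u_1,\ldots,u_{m-1}$ be an orthonormal $\FF_4$-basis of $N$, and let $h$ be the nonsingular vector of $H$. The vectors $u_i+h$ span a singular subspace on which $(x,\theta y)$ has the identity as Gram matrix, so $\theta$ is not domestic. We have not used those two theorems, and the existence of all the classical diagrams is confirmed by Theorem~\ref{thm:classes}.
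\end{remark}

\section{Conjugacy classes of uncapped automorphisms}\label{sec:3}

\subsection{Bilinear forms and Wall forms}

\begin{lemma}\label{lem:forms}
Let $f$ be a quadratic form on $X$ with nondegenerate polar form $b$, and let $g$ be an isometry of $f$ with fixed space $E$. There is a nondegenerate bilinear form $\chi$ on an $r$-dimensional space $W$ with
\[
(W/\rad q,\ \bar q,\ \bar\sigma)\cong(X,f,g)
\]
if and only if $r-\dim X-\dim E$ is even and nonnegative. In that case $\chi$ is unique up to equivalence.
\end{lemma}

\begin{proof}
Given $\chi$, let $M=\rad q$, which is the fixed space of $\sigma$. Then $\chi$ is alternating on $M$, and $\chi(x,u)=\chi(u,x)$ for $x\in W$ and $u\in M$. Split off a maximal nondegenerate subspace of $M$ as an orthogonal summand. This summand is alternating, hence determined by its even dimension, and removing it does not change the triple. So it suffices to show that there is a unique form with $\chi(M,M)=0$, and that it has dimension $\dim X+\dim E$.

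If $\chi(M,M)=0$, then $M\subseteq M^\perp=(1+\sigma)W$, and $1+\sigma$ identifies $E$ with $M$. Choosing a complement to $M$, we obtain $W=X\oplus E$ with
\begin{equation}\label{eq:model}
\chi((x,u),(y,v))=\gamma(x,y)+b(x,v)+b(y,u).
\end{equation}
Here $\gamma$ is a bilinear form on $X$ that satisfies
\begin{equation}\label{eq:gamma}
\gamma(x,x)=f(x)\quad(x\in X),\qquad\gamma(x,y+gy)=b(x,y)\quad(x\in E^\perp,\ y\in X).
\end{equation}
Since $E^\perp=(1+g)X$, two solutions of~(\ref{eq:gamma}) differ by an alternating form vanishing on $E^\perp\times E^\perp$. Such a form can be written as $b(x,\phi y)+b(y,\phi x)$ with $\phi\colon X\to E$ linear, and is absorbed by changing the complement. This proves uniqueness.

For existence, the second equation of~(\ref{eq:gamma}) defines a bilinear form on $E^\perp$ with diagonal $f$. Extend it to a form $\gamma$ on $X$ with diagonal $f$, and define $\chi$ by~(\ref{eq:model}). For each $y\in X$ the linear form $\gamma(\cdot,y+gy)+b(\cdot,y)$ vanishes on $E^\perp$, so it equals $b(\cdot,v_y)$ for some $v_y\in E$. Then
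\[
\chi((x,u),(y+gy,v_y))=b(x,y).
\]
Thus a vector $(x,u)$ in the left radical has $x=0$, and then $u=0$ by~(\ref{eq:model}). So $\chi$ is nondegenerate, and the same identity shows that $\bar\sigma=g$.
\end{proof}

The next lemma is Wall's parametrisation~\cite{Wall59,Wall63} combined with Witt's theorem.

\begin{lemma}\label{lem:wall}
Two isometries of $V$ are conjugate if and only if their Wall forms are equivalent. A nondegenerate form of dimension $r$ whose quadratic form has type $\sO_{2s}^+$ is the Wall form of an isometry of $V$ whenever $r\leq n+s$.
\end{lemma}

\begin{proof}
Transport the Wall form to $R$ by $1+\theta$. The resulting form $\chi_R$ is defined by
\[
\chi_R(x+\theta x,v)=(x,v)\qquad(x\in V,\ v\in R).
\]
It satisfies $\chi_R(u,v)+\chi_R(v,u)=(u,v)$, and also $\chi_R(u,u)=F(u)$ in the orthogonal case. Conversely, given a nondegenerate form with these properties on any subspace $R$, the displayed equation defines a unique linear map $\theta$. Expanding $(\theta x,\theta y)$ and $F(\theta x)$ shows that $\theta$ is an isometry, and its Wall form is the given one.

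By Witt's theorem, an equivalence between two such forms extends to an isometry of $V$, which conjugates the corresponding maps. Finally, the orthogonal sum of $s$ hyperbolic planes and a singular space of dimension $r-2s$ embeds in $V$ when $s+(r-2s)\leq n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes} and Corollary~\ref{cor:order}}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
\textit{Exceptional forms.} The isometry group of $\sO_2^+$ has two elements. They have orders $2$ and $1$, and fixed spaces of dimensions $1$ and $2$. A swapping element of $\mathrm{Sym}(3)\wr2$ is conjugate to $(x,y)\mapsto(hy,x)$ with $h\in\mathrm{Sym}(3)$. This gives three classes, of orders $6$, $4$, $2$, with fixed spaces of dimensions $0$, $1$, $2$. Lemma~\ref{lem:forms} now yields the first three columns of Table~\ref{table:1}. Dualities are conjugate exactly when their forms are equivalent, and Lemma~\ref{lem:wall} gives the bijections in cases $(b)$ and $(c)(i)$.

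To find the orders, note that passing to the quotient by the fixed space shortens each Jordan block with eigenvalue $1$ by one, and leaves the other primary components unchanged. One such step leads from $\sigma$ to $\bar\sigma$, and one leads from an isometry $\theta^{-1}$ to the asymmetry $\sigma$ of the Wall form of $\theta$. In the five rows of Table~\ref{table:1} the minimal polynomial of $\bar\sigma$ is, respectively,
\[
(t+1)^2,\quad t+1,\quad(t^2+t+1)^2,\quad(t+1)^4,\quad(t+1)^2.
\]
The square of the duality defined by $\chi$ is $\sigma^{-1}$. The last two columns follow.

\smallskip\noindent\textit{Case $(ii)$.} The non-swapping classes of $\mathrm{Sym}(3)\wr2$ are given by the six unordered pairs of orders in Table~\ref{table:2}. Their fixed spaces have dimensions $0,1,2,2,3,4$, respectively. Apply Lemmas~\ref{lem:forms} and~\ref{lem:wall} with $r=n+2$ and $s=2$. A pair with fixed space of dimension $j$ then gives exactly one class when $n-2-j$ is even and nonnegative, and none otherwise. The orders follow as above, using $0\neq K\subseteq R$.

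\smallskip\noindent\textit{Case $(iii)$.} Suppose first that $\bar\theta$ has order $2$ or $4$. The primary decomposition gives $V=N\perp X$, where $X\cong V/N$ and $\theta$ is unipotent on $X$. The space $N$ is hermitian of dimension $n-2$, and so is determined. The triple $(X,q',\theta)$ is determined by the order of $\bar\theta$, and it determines $F|_X$ by~(\ref{eq:F}). So each order gives at most one class. Both possibilities for $X$ occur:
\begin{itemize}
\item For order $2$, let $X=\Pi_1\perp\Pi_2$ be hyperbolic and $\theta(x,y)=(y,x)$. Then $q=0$ and $q'=F$ on $X$.
\item For order $4$, let $X$ be the elliptic space of even weight vectors in $\FF_2^5$, with $F$ equal to half the weight modulo $2$, and let $\theta$ be a $4$-cycle. Then $q'$ is nondegenerate on $X$, and it takes the value $1$ on exactly six vectors: four of weight $4$ and two of weight $2$. So it has type $\sO_4^+$, and every isometry of order $4$ swaps.
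\end{itemize}
In the first case $V$ is hyperbolic exactly when $n$ is even; then $r=2n-2$ and $\theta$ has order $6$. In the second case $V$ is hyperbolic exactly when $n$ is odd; then $r=2n-1$ and $\theta$ has order $12$.

Now suppose that $\bar\theta$ has order $6$. Then $\theta$ has Jordan decomposition $\zeta u$ with $\zeta^2+\zeta+1=0$. So $V$ is hermitian of dimension $n$ over $\FF_2[\zeta]$, and $n$ is even. The unipotent unitary map $u$ has fixed space $N$, and is nontrivial on the $2$-dimensional $\FF_4$-space $V/N$. Hence it has Jordan type $(3,1^{n-3})$. Such maps exist and form a single class of the unitary group~\cite{Wall63}. This gives at most one class, with $r=2n$ and order $12$.

Conversely, for such $\theta=\zeta u$ the form $q'$ has type $\sO_4^\pm$, and $\bar\theta$ has order $6$ and fixes no nonzero vector. Every element of order $6$ in the isometry group $\mathrm{Sym}(5)$ of $\sO_4^-$ fixes a nonzero vector, and so does every non-swapping element of order $6$ in $\mathrm{Sym}(3)\wr2$. Hence $(iii)$ holds.

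\smallskip\noindent\textit{Counting.} Comparing values of $r$ shows that cases $(i)$, $(ii)$ and $(iii)$ can overlap only when $n=4$ and $\bar\theta$ has order $2$ in case $(iii)$. That element does satisfy $(ii)$, with orders $3,3$. By Table~\ref{table:1}, the number of exceptional forms of dimension at most $k$ is $\lfloor5k/2\rfloor-7$ for $k\geq4$. The stated totals follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By \cite[Theorem~1]{large}, every automorphism of a thick irreducible spherical building of rank at least $3$ without Fano plane residues is capped. For the small buildings of classical type, the orders are listed in Tables~\ref{table:1} and~\ref{table:2}.
\end{proof}

\end{document}
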